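\documentclass{amsart}
\usepackage{amssymb,amsmath,esint}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\de}{\delta}
\newcommand{\del}{\partial}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\calR}{{\mathcal R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[The Neumann Problem via the Mean Gradient]
{Boundary Differentiability for the Neumann Problem via an Equation for the Mean Gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Maz'ya and McOwen that deduces Lipschitz continuity and differentiability at a boundary point, for the co-normal problem with square-Dini data, from the stability of a linear dynamical system. The proof combines an exact differential equation for a corrected mean of the gradient with one comparison with harmonic functions. One of the original hypotheses is not needed. The printed formula for the matrix of the dynamical system has its indices transposed; we correct it, and show by an example that the correction is necessary.
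\end{abstract}

\maketitle

\addtocounter{section}{-1}
\section{Introduction}

Let $U\subset\RR^n$, $n\geq2$, be a Lipschitz domain with $0\in\del U$, and let $B$ be a ball centered at $0$. Let $A=(a_{ij})$ be a bounded, measurable, uniformly elliptic real matrix. We call $u\in H^{1,2}(U\cap B)$ a {\it weak solution} of the co-normal problem if
\begin{equation}\label{weak}
\int_U A\nabla u\cdot\nabla\eta\,dx=\int_U\sum_{i,j} a_{ij}\,\del_ju\,\del_i\eta\,dx=0
\end{equation}
for every $C^1$ function $\eta$ with compact support in $\overline U\cap B$. We ask whether $u$ is {\it Lipschitz continuous at $0$}, meaning $|u(x)-u(0)|\le C|x|$ near $0$, and whether it is differentiable there. The coefficients are assumed to satisfy
\begin{equation}\label{sqDini}
|A(x)-I|\le\om(|x|)\ \hbox{ near $0$,}\quad\hbox{where $\om$ is nondecreasing and }\int_0^1\om^2(r)\,\frac{dr}{r}<\infty .
\end{equation}
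Matrices carry the operator norm, vectors are columns, and we write $x=(\widetilde x,x_n)=r\theta$ with $r=|x|$. A slashed integral is an average.

Maz'ya and McOwen \cite{MM-N} reduced these questions to the behavior of a system in $\RR^{n-1}$,
\begin{equation}\label{DS}
\frac{d\varphi}{dt}+R(e^{-t})\,\varphi=0,\qquad T<t<\infty .
\end{equation}
Being linear, this system is {\it uniformly stable} exactly when there is a constant $K$ such that all its solutions satisfy $|\varphi(t)|\le K|\varphi(s)|$ for $t\ge s>T$. A solution is {\it asymptotically constant} if it has a limit as $t\to\infty$. The result that we shall prove is the following: {\it uniform stability of \eqref{DS} makes every weak solution Lipschitz continuous at $0$, and if all solutions of \eqref{DS} are also asymptotically constant, then every weak solution is differentiable at $0$.} The matrix $R$ is obtained as follows.

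\medskip\noindent
{\bf I.} If $U=\RR^n_+=\{x_n>0\}$ and $S^{n-1}_+$ is the upper half of the unit sphere, then
\begin{equation}\label{R}
[R(r)]_{\ell k}=\fint_{S^{n-1}_+}\Bigl(a_{\ell k}(r\theta)-n\,\theta_\ell\sum_{i=1}^n\theta_i\,a_{ik}(r\theta)\Bigr)ds,
\qquad 1\le\ell,k\le n-1 .
\end{equation}
This case is Theorem \ref{th:1} in Section \ref{sec:half}.

\medskip\noindent
{\bf II.} If $U$ is given near $0$ by $x_n>h(\widetilde x)$, where $h$ is a Lipschitz function with
\begin{equation}\label{h}
h(0)=0,\qquad|\nabla h(\widetilde x)|\le\om(|\widetilde x|)\quad\hbox{a.e.},
\end{equation}
then \eqref{R} is applied after flattening the boundary. This case is Theorem \ref{th:2} in Section \ref{sec:curved}.

\medskip
These are Theorems 1 and 2 of \cite{MM-N}, with two differences. First, we drop the assumption that $\om(r)r^{-1+\kappa}$ is nonincreasing for some $\kappa>0$. Second, one formula has to be corrected. The matrix printed in \cite{MM-N} in place of \eqref{R} is
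\begin{equation}\label{Rsharp}
[R^\sharp(r)]_{\ell k}=\fint_{S^{n-1}_+}\Bigl(a_{\ell k}(r\theta)-n\sum_{j=1}^na_{\ell j}(r\theta)\,\theta_j\theta_k\Bigr)ds .
\end{equation}
For symmetric $A$ this is the transpose $R^\top$, so it gives the right system if it acts on row vectors. For such $A$ the distinction disappears in all the applications made in \cite{MM-N}: the plane, the Laplacian in a curved domain, and the criteria involving the largest eigenvalue of $-\frac12(R+R^\top)$. In general it matters. {\it With $R^\sharp$ acting on column vectors the theorem is false}, as an explicit example with $n=3$ and symmetric coefficients shows in Section \ref{sec:ex}.

Let us describe the method. The proof in \cite{MM-N} follows the interior theory of \cite{MM-I}, as does the later gradient estimate in \cite{MM-G}; we know of no other approach to these results. The solution is split into its spherical modes of degrees zero and one and a remainder. The modes of degree one lead to a system of dimension $2(n-1)$, the remainder is estimated by $L^p$ potential theory, the two are coupled by a fixed point argument, and a uniqueness theorem identifies the outcome with $u$. Here we estimate the given solution directly. After an even reflection, we consider the vector
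\[
p(r)=\fint_{|x|<r}\Bigl(\nabla u+\frac1n(A-I)\nabla u\Bigr)dx .
\]
It satisfies the exact identity
\begin{equation}\label{identity}
r\,p'(r)=\fint_{S^{n-1}}(I-n\theta\theta^\top)\bigl(A(r\theta)-I\bigr)\nabla u(r\theta)\,ds .
\end{equation}
Replacing $\nabla u$ by $p(r)$ on the right gives \eqref{DS}, and the error is of the size of $\om$ times the oscillation of $\nabla u$. As long as $p$ is bounded, both factors are square-summable over dyadic scales. So the error is summable, and stability keeps $p$ bounded. The only tools needed are harmonic functions, the Poincar\'e inequality, and variation of constants.

Several ingredients are borrowed. The first moments of $u$, the test functions $x_\ell\,\eta(|x|)$, and the use of variation of constants come from \cite{MM-I,MM-N}. In fact $p/n$ corresponds to the variable that is reached there by diagonalizing the larger system. What we add is the identity \eqref{identity}, and the observation that an energy estimate suffices to close it. Comparison with harmonic functions and the telescoping of averages are the classical devices of Morrey \cite{Mo} and Campanato \cite{Ca}. For their use under Dini-type conditions see \cite{L,DK} and, for the co-normal problem, \cite{DLK}. The idea of following a polynomial approximation from scale to scale by computing its leading increment also appears in work on free boundaries \cite{ASW}.

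\section{Estimates in a Ball}\label{sec:ball}

Let $B_r=\{|x|<r\}$. In this section $u\in H^{1,2}(B_1)$ satisfies
\begin{equation}\label{interior}
\int_{B_1}A\nabla u\cdot\nabla\eta\,dx=0\quad\hbox{for all }\eta\in H^{1,2}_0(B_1),
\end{equation}
where $A=I+\Om$, $|\Om(x)|\le\om(|x|)$, and $\om$ is nondecreasing with $2^{n/2}\om(1)\le1/8$. The letter $c$ stands for constants that depend only on $n$. For a ball $D$ we use the {\it normalized} norm $\|F\|_D=(\fint_D|F|^2dx)^{1/2}$, and $F_D$ is the mean of $F$ over $D$. For $0<r<1$ put
\begin{gather*}
v(r)=(\nabla u)_{B_r},\qquad f(r)=(\Om\nabla u)_{B_r},\qquad p(r)=v(r)+\tfrac1nf(r),\\
E(r)=\|\nabla u-v(r)\|_{B_r}+\om(r)\|\nabla u\|_{B_r}.
\end{gather*}
Since $|f(r)|\le\om(r)\|\nabla u\|_{B_r}$, we have
\begin{equation}\label{trivial}
|p(r)-v(r)|\le E(r),\qquad\|\nabla u\|_{B_r}\le|p(r)|+E(r).
\end{equation}
We begin with the equation for $p$.

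\begin{lemma}\label{le:ode}
The function $p$ is locally absolutely continuous on $(0,1)$, and
\begin{equation}\label{ode}
r\,p'=\calR\,p+g,\qquad\calR(r):=\fint_{S^{n-1}}(I-n\theta\theta^\top)A(r\theta)\,ds,
\end{equation}
where
\begin{equation}\label{g}
\int_{r/2}^r|g(\rho)|\,\frac{d\rho}{\rho}\le c\,\om(r)E(r).
\end{equation}
\end{lemma}

\begin{proof}
The functions $v$ and $f$ are averages of integrable functions over $B_r$, so they are locally absolutely continuous. For almost every $r$, with the integrands evaluated at $r\theta$,
\begin{subequations}
\begin{align}
rv'+v&=n\fint_{S^{n-1}}\theta\theta^\top\nabla u\,ds,\label{a}\\
v+f&=n\fint_{S^{n-1}}\theta\theta^\top A\nabla u\,ds,\label{b}\\
\tfrac1n\,rf'+f&=\fint_{S^{n-1}}\Om\nabla u\,ds.\label{c}
\end{align}
\end{subequations}
Indeed, the divergence theorem gives $rv(r)=n\fint_{S^{n-1}}u(r\theta)\,\theta\,ds$, whose derivative is \eqref{a}. The test functions $x_\ell\,(r-|x|)_+$, $\ell=1,\dots,n$, in \eqref{interior} give
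\[
\int_{B_r}(r-|x|)\,A\nabla u\,dx=\int_{B_r}x\,(\theta\cdot A\nabla u)\,dx ;
\]
differentiating in $r$ and dividing by $|B_r|$, we get \eqref{b}. Differentiating the definition of $f$ gives \eqref{c}.

Now \eqref{a}$\,-\,$\eqref{b}$\,+\,$\eqref{c} is the identity \eqref{identity}. Since $I-n\theta\theta^\top$ has mean zero on the sphere, $A$ may be replaced by $\Om$ in the definition of $\calR$. Hence \eqref{ode} holds with
\[
g(\rho)=\fint_{S^{n-1}}(I-n\theta\theta^\top)\,\Om(\rho\theta)\bigl(\nabla u(\rho\theta)-p(\rho)\bigr)\,ds .
\]
For $r/2\le\rho\le r$ we have
\[
|p(\rho)-v(r)|\le\fint_{B_\rho}\bigl(|\nabla u-v(r)|+\om(r)|\nabla u|\bigr)\,dx\le2^nE(r).
\]
So the integral in \eqref{g} is at most $c\,\om(r)\bigl(\fint_{B_r}|\nabla u-v(r)|\,dx+E(r)\bigr)\le c\,\om(r)E(r)$.
\end{proof}

Next we compare $u$ with a harmonic function.

\begin{lemma}\label{le:harm}
Let $D\subset B_r$ be a ball, $D'$ the concentric ball of half the radius, and $q\in\RR^n$. Then
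\[
\|\nabla u-q\|_{D'}\le\lambda\,\|\nabla u-q\|_D+2^{n/2}\om(r)\|\nabla u\|_D
\]
with $\lambda=1$. If $q=(\nabla u)_D$, this holds with $\lambda=1/2$.
\end{lemma}

\begin{proof}
Write $u=H+z$, where $H$ is harmonic in $D$ and $z\in H_0^{1,2}(D)$. Testing \eqref{interior} with $z$ gives $\int_D|\nabla z|^2=\int_D\nabla u\cdot\nabla z=-\int_D\Om\nabla u\cdot\nabla z$. Therefore
\[
\|\nabla z\|_{D'}\le2^{n/2}\|\nabla z\|_D\le2^{n/2}\om(r)\|\nabla u\|_D .
\]
As $\nabla z$ is orthogonal to $\nabla H-q$ in $L^2(D)$, we also have $\|\nabla H-q\|_D\le\|\nabla u-q\|_D$. Expand $\nabla H-q=\sum_{j\ge0}Y_j$ about the center of $D$, where the components of $Y_j$ are homogeneous harmonic polynomials of degree $j$. The $Y_j$ are orthogonal on both balls, and $\|Y_j\|_{D'}=2^{-j}\|Y_j\|_D$. Moreover $Y_0=(\nabla H)_D-q=(\nabla u)_D-q$. Thus $\|\nabla H-q\|_{D'}\le\lambda\|\nabla H-q\|_D$ in both cases.
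\end{proof}

We use this lemma twice: at the origin, to make $E$ decay, and at an arbitrary center, to pass from averages to pointwise values.

\begin{proposition}\label{pr:E}
For $0<r<1$,
\begin{equation}\label{decay}
E(r/2)\le\tfrac34E(r)+c\,\om(r)|p(r)| .
\end{equation}
Moreover, $u$ has a continuous representative in $B_{r/2}$, and
\begin{equation}\label{pointwise}
|u(x)-u(0)-p(r)\cdot x|\le c\,rE(r)\quad\hbox{for }|x|<r/2 .
\end{equation}
\end{proposition}

\begin{proof}
The mean is the best constant approximation in $L^2$, so Lemma \ref{le:harm} with $\lambda=1/2$ gives
\begin{align*}
E(r/2)&\le\|\nabla u-v(r)\|_{B_{r/2}}+2^{n/2}\om(r)\|\nabla u\|_{B_r}\\
&\le\tfrac12E(r)+2^{1+n/2}\om(r)\|\nabla u\|_{B_r}.
\end{align*}
Now \eqref{decay} follows from \eqref{trivial} and $2^{1+n/2}\om(r)\le1/4$.

Let $|x|<r/2$, let $D_j\subset B_r$ be the ball with center $x$ and radius $2^{-j-1}r$, and put $w(y)=u(y)-v(r)\cdot y$. We have $\|\nabla w\|_{D_0}\le cE(r)$ and $\om(r)|v(r)|\le E(r)$. Lemma \ref{le:harm} with $q=v(r)$ and $\lambda=1$ gives
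\[
\|\nabla w\|_{D_{j+1}}\le\tfrac98\|\nabla w\|_{D_j}+cE(r),\qquad\hbox{hence}\qquad\|\nabla w\|_{D_j}\le c\,(\tfrac98)^jE(r).
\]
By the Poincar\'e inequality,
\[
|w_{D_0}-w_{B_r}|\le c\,rE(r),\qquad|w_{D_{j+1}}-w_{D_j}|\le c\,(\tfrac9{16})^j\,rE(r).
\]
So the means $w_{D_j}$, which are continuous in $x$, converge uniformly on $B_{r/2}$. Their limit is a continuous representative of $w$, and $|w(x)-w_{B_r}|\le c\,rE(r)$. Thus $|w(x)-w(0)|\le c\,rE(r)$, and \eqref{trivial} lets us replace $v(r)$ by $p(r)$.
\end{proof}

\section{The Problem in a Half-space}\label{sec:half}

Let $u$ be a weak solution of \eqref{weak} with $U=\RR^n_+$, and assume \eqref{sqDini}. Note that $\om(r)\to0$ as $r\to0$, and that a dilation of $x$ only translates $t$ in \eqref{DS}. So we may suppose that $B=B_1$, that $T=0$, that the bound in \eqref{sqDini} holds for $|x|<1$, and that $2^{n/2}\om(1)\le1/8$.

Let $J={\rm diag}(1,\dots,1,-1)$, and extend $u$ and $A$ to $B_1$ by
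\[
u(Jx)=u(x),\qquad A(Jx)=JA(x)J .
\]
For $\eta\in C_0^\infty(B_1)$, the integral in \eqref{interior} equals the integral in \eqref{weak} with the test function $\eta+\eta\circ J$. Hence Section \ref{sec:ball} applies. The fields $\nabla u$ and $\Om\nabla u$ both satisfy $F(Jx)=JF(x)$, so $p(r)$ lies in $\RR^{n-1}=\{x_n=0\}$. The integrand defining $\calR$ is conjugated by $J$ when $\theta$ is replaced by $J\theta$. So $\calR(r)$ preserves $\RR^{n-1}$, and acts there as the matrix $R(r)$ of \eqref{R}. Thus \eqref{ode} becomes
\begin{equation}\label{ode2}
r\,p'=R\,p+g\quad\hbox{in }\RR^{n-1}.
\end{equation}

\begin{theorem}\label{th:1}
Assume \eqref{sqDini}, and let \eqref{DS}, with $R$ given by \eqref{R}, be uniformly stable. Then every weak solution $u$ of \eqref{weak} with $U=\RR^n_+$ is Lipschitz continuous at $0$. If all solutions of \eqref{DS} are also asymptotically constant, then $u$ is differentiable at $0$, with $\del_nu(0)=0$ and
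\begin{equation}\label{gradient}
\del_ju(0)=\lim_{r\to0}\frac nr\fint_{S^{n-1}_+}u(r\theta)\,\theta_j\,ds,\qquad j=1,\dots,n-1 .
\end{equation}
\end{theorem}

\begin{proof}
In the variable $r=e^{-t}$, the system \eqref{DS} reads $r\varphi'=R\varphi$. Let $\Phi(r,\rho)$ be its fundamental matrix with $\Phi(\rho,\rho)=I$. By uniform stability, $|\Phi(r,\rho)|\le K$ for $r\le\rho$. For $r_0<1/2$, to be chosen below, \eqref{ode2} gives
\begin{equation}\label{voc}
p(r)=\Phi(r,r_0)\,p(r_0)-\int_r^{r_0}\Phi(r,\rho)\,g(\rho)\,\frac{d\rho}{\rho}.
\end{equation}
Put $r_k=2^{-k}r_0$ and
\[
P_m=\max_{0\le k\le m}|p(r_k)|,\qquad S_m=\Bigl(\sum_{k=0}^mE(r_k)^2\Bigr)^{1/2},\qquad\de=\Bigl(\sum_{k=0}^\infty\om(r_k)^2\Bigr)^{1/2}.
\]
Since $\om$ is monotone, $\de^2\log2\le\int_0^{2r_0}\om^2(\rho)\,d\rho/\rho$, so $\de\to0$ as $r_0\to0$.

By \eqref{decay} and the triangle inequality in $\ell^2$, we have $S_m\le E(r_0)+\frac34S_m+c\,\de P_m$. Hence
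\begin{subequations}\label{three}
\begin{equation}\label{S}
S_m\le4E(r_0)+c\,\de P_m .
\end{equation}
By \eqref{g} and the Cauchy--Schwarz inequality,
\begin{equation}\label{G}
\int_{r_m}^{r_0}|g(\rho)|\,\frac{d\rho}{\rho}\le c\,\de S_m .
\end{equation}
Inserting these two bounds in \eqref{voc}, we obtain
\begin{equation}\label{P}
P_m\le K|p(r_0)|+cK\de E(r_0)+cK\de^2P_m .
\end{equation}
\end{subequations}
Fix $r_0$ so that $cK\de^2\le1/2$ in \eqref{P}. Then $P_m$ is bounded independently of $m$, and so are the left sides of \eqref{S} and \eqref{G}. In particular,
\[
\sup_k|p(r_k)|<\infty,\qquad E(r_k)\to0,\qquad\int_0^{r_0}|g(\rho)|\,\frac{d\rho}{\rho}<\infty .
\]
For $r_{k+2}\le|x|<r_{k+1}$, the estimate \eqref{pointwise} gives
\begin{equation}\label{expansion}
|u(x)-u(0)-p(r_k)\cdot x|\le c\,E(r_k)\,|x| .
\end{equation}
Thus $u$ is Lipschitz continuous at $0$.

If all solutions of \eqref{DS} are asymptotically constant, then $\Phi(r,\rho)$ has a limit as $r\to0$ for each $\rho$. By dominated convergence in \eqref{voc}, $p(r)$ tends to some $p_*\in\RR^{n-1}$. Then \eqref{expansion} gives $u(x)=u(0)+p_*\cdot x+o(|x|)$. Multiplying by $\theta_j$ and averaging over the half-sphere yields \eqref{gradient}.
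\end{proof}

\begin{remark}
Without the reflection, the same argument proves Lipschitz continuity and differentiability at an interior point, the situation of \cite{MM-I}, with $\calR$ in place of $R$.
\end{remark}

The eigenvalue criteria of \cite{MM-N} follow by inserting a weight, which we take from \cite{MM-G}. Let $\mu(r)$ be the largest eigenvalue of $-\frac12(R(r)+R(r)^\top)$, and put $W(r)=\exp\int_r^1\mu(\rho)\,d\rho/\rho$.

\begin{corollary}\label{co:mu}
Under \eqref{sqDini} alone, every weak solution with $U=\RR^n_+$ satisfies $|u(x)-u(0)|\le C|x|\,W(|x|)$ near $0$. So $u$ is Lipschitz continuous at $0$ if $W$ is bounded, and it is differentiable there with $\nabla u(0)=0$ if $W(r)\to0$ as $r\to0$.
\end{corollary}

\begin{proof}
Solutions of \eqref{DS} satisfy $\frac d{dt}|\varphi|^2\le2\mu|\varphi|^2$, so $|\Phi(r,\rho)|\le W(r)/W(\rho)$ for $r\le\rho$. Since $|\mu|\le c\,\om$, the weight $W$ varies by a factor of at most $7/6$ on each interval $[r_{k+1},r_k]$ if $r_0$ is small. Then \eqref{g} and \eqref{decay} hold at $r=r_k$ for $p/W$, $E/W$ and $g/W$, with $7/8$ in place of $3/4$. So the inequalities \eqref{three} hold for these quotients, with $K=1$ and with $8$ in place of $4$. We conclude as before that $|p(r_k)|+E(r_k)\le CW(r_k)$, and apply \eqref{expansion}.
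\end{proof}

\section{Domains with a Curved Boundary}\label{sec:curved}

Let $U$ be given near $0$ by $x_n>h(\widetilde x)$, with $h$ as in \eqref{h}. The map $y=(\widetilde x,x_n-h(\widetilde x))$ is bi-Lipschitz. Its differential is $M=I-e_n(\nabla h)^\top$, where $\del_nh=0$, and $\det M=1$. By density, Lipschitz test functions are allowed in \eqref{weak}. So in the $y$ variables $u$ is a weak solution in a half-ball, with coefficient matrix $\widetilde A=MAM^\top$. For $k<n$ we have $\widetilde Ae_k=Ae_k-(\nabla h\cdot Ae_k)\,e_n$, and formula \eqref{R} for $\widetilde A$ becomes
\begin{equation}\label{Rcurved}
[R(r)]_{\ell k}=\fint_{S^{n-1}_+}\Bigl(a_{\ell k}-n\,\theta_\ell\sum_{i=1}^n\theta_i\,a_{ik}+n\,\theta_\ell\,\theta_n\sum_{i=1}^{n-1}a_{ik}\,\del_ih\Bigr)ds .
\end{equation}
Here $a_{ik}$ and $\del_ih$ are evaluated at the point $x$ for which $y=r\theta$.

\begin{theorem}\label{th:2}
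Assume \eqref{sqDini} and \eqref{h}, and let \eqref{DS}, with $R$ given by \eqref{Rcurved}, be uniformly stable. Then every weak solution $u$ of \eqref{weak} is Lipschitz continuous at $0$. If all solutions of \eqref{DS} are also asymptotically constant, then $u$ is differentiable at $0$.
\end{theorem}

\begin{proof}
By \eqref{h}, $|y-x|\le|x|\,\om(|x|)=o(|x|)$. Hence $|\widetilde A(y)-I|\le c\,\om(2|y|)$ near $0$, and Theorem \ref{th:1} applies in the $y$ variables. Because $y=x+o(|x|)$, both conclusions carry over to the $x$ variables.
\end{proof}

Corollary \ref{co:mu} carries over in the same way. For symmetric $A$, the matrix \eqref{Rcurved} is again the transpose of the one printed in \cite{MM-N}. For the Laplacian the two are equal. Indeed, $\theta_n\,ds$ projects to Lebesgue measure on the unit ball of $\RR^{n-1}$, so in that case
\[
[R(r)]_{\ell k}=\frac n{|S^{n-1}_+|}\int_{|z|<1}z_\ell\,(\del_kh)(rz)\,dz .
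\]
This is symmetric in $\ell$ and $k$, because the field $z_\ell e_k-z_ke_\ell$ is divergence free and tangent to the sphere $|z|=1$.

\section{An Example: $n=3$}\label{sec:ex}

This section is not used in the proofs above. It shows that \eqref{R} cannot be replaced by \eqref{Rsharp}.

\begin{proposition}\label{pr:ex}
In a half-ball of $\RR^3_+$ there are continuous symmetric coefficients, satisfying \eqref{sqDini} with $\om(r)=C/\log(1/r)$ for small $r$, with the following properties. The system $d\varphi/dt+R^\sharp(e^{-t})\varphi=0$ is uniformly stable and all its solutions tend to $0$, but some weak solution of \eqref{weak} is not Lipschitz continuous at $0$.
\end{proposition}

\begin{proof}
We work where $t=\log(1/r)>1$. We start from coefficients of Gilbarg--Serrin type \cite{GS} with one extra term:
\[
A_0=I+\frac3{2t}\,\theta\theta^\top+\frac9t\,\xi\xi^\top,\qquad\xi=(0,-\theta_3,\theta_2)^\top,\qquad u_0=(1+t)\,x_1 .
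\]
The gradient $\nabla u_0=(1+t)e_1-\theta_1\theta$ is orthogonal to $\xi$, so $A_0\nabla u_0=(1+t)e_1+\frac12\theta_1\theta$. This field has divergence $-\theta_1/r+\theta_1/r=0$, is tangent to the plane $x_3=0$, and is $O(t)$ at the origin. Hence $u_0$ is a weak solution for $A_0$.

Now we rotate each sphere about the $x_3$-axis. Let
\[
L=e_2e_1^\top-e_1e_2^\top,\qquad Q=\exp(L\log t),\qquad N=L\theta\theta^\top .
\]
Since $\theta^\top L\theta=0$, we have $N^2=0$. The map $x\mapsto Qx$ is a bi-Lipschitz map of the half-ball onto itself. Its differential $Q(I-N/t)$ has determinant $1$ and inverse $(I+N/t)Q^\top$. Therefore $u(x)=u_0(Qx)$ is a weak solution for the symmetric matrix
\begin{align*}
A(x)&=(I+N/t)\,Q^\top A_0(Qx)\,Q\,(I+N/t)^\top\\
&=Q^\top A_0(Qx)\,Q+t^{-1}(N+N^\top)+O(t^{-2}).
\end{align*}
Clearly $|A-I|\le C/t$. Since $u(0)=0$ and $\sup_{|x|=r}|u|=(1+t)\,r$, the solution $u$ is not Lipschitz continuous at $0$.

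The matrix $R^\sharp$ is the upper left $2\times2$ block of $\fint_{S^2_+}A\,(I-3\theta\theta^\top)\,ds$, and $\fint_{S^2_+}\theta\theta^\top ds=I/3$. For $A_0$ this block is $\Lambda/t$, where $\Lambda=-I+{\rm diag}(0,3)={\rm diag}(-1,2)$. Also $(N+N^\top)(I-3\theta\theta^\top)=N^\top-2N$, which has mean $-L$. Restricting $Q$ and $L$ to $\RR^2$, we find
\[
R^\sharp=t^{-1}\bigl(Q^\top\Lambda Q-L\bigr)+O(t^{-2}).
\]
If $d\varphi/dt=-R^\sharp\varphi$, then $\psi=Q\varphi$ satisfies
\[
\frac{d\psi}{dt}=\frac1t(2L-\Lambda)\psi+O(t^{-2})\psi,\qquad 2L-\Lambda=\begin{pmatrix}1&-2\\2&-2\end{pmatrix}.
\]
The form $V=2\psi_1^2-3\psi_1\psi_2+2\psi_2^2$ is comparable to $|\psi|^2=|\varphi|^2$, and direct differentiation gives $dV/dt=(-t^{-1}+O(t^{-2}))V$. Hence $|\varphi(t)|^2\le C\,(s/t)\,|\varphi(s)|^2$ for $t\ge s>1$.
\end{proof}

The example extends to the whole half-space. Away from the origin, replace $t$ in $A_0$ and $Q$ by a smooth positive function of $r$ that is eventually constant, and continue $u_0=Z(r)\theta_1$ by solving $\bigl(r^2(1+\frac3{2t})Z'\bigr)'=2Z$.

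\begin{remark}
The transposition enters in Appendix D of \cite{MM-N}. When the equation is tested with $\eta(r)x_\ell$, the coefficient of $r\eta'v_k$ is the mean of $\sum_i\theta_\ell\theta_ia_{ik}$, while that of $r\eta\,v_k'$ is the mean of $\sum_ja_{\ell j}\theta_j\theta_k$. The second expression is used there for both, but it is the first that belongs in the reduced system.
\end{remark}

\end{document}
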